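\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\newtheoremrep{corollary}[theorem]{Corollary}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\Oall}{O_{\mathrm{all}}}
\newcommand{\Ostd}{O_{\mathrm{std}}}
\newcommand{\mt}{\mathsf{m}}
\DeclareMathOperator{\cl}{\mathsf{cl}}
\DeclareMathOperator{\lo}{\mathsf{log}}
\DeclareMathOperator{\be}{\mathsf{beh}}
\DeclareMathOperator{\ext}{\mathsf{ext}}

\title{Finitary Quantale-Valued Logics for Coalgebras: Exact Criteria for Expressiveness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

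\begin{document}

\maketitle

\begin{abstract}
  We determine when a quantale-valued coalgebraic modal logic with finitary
  propositional operators characterizes the behavioural distance given by the
  Kantorovich lifting. In the adjunction-based approach of Beohar et al., this
  follows from a compatibility property that has to be verified for each logic.
  We show that over integral quantales compatibility is also necessary, once all
  truth constants are available, and that an expressive finitary logic exists iff
  the lifting preserves codirected meets. For every quantale, and for directed as
  well as undirected distances, we then characterize the \emph{complete} sets of
  operators, those that are expressive for all non-expansive modalities of finitary
  functors, and the quantales that admit such a set. This leads to a criterion in
  the style of Post's theorem: over the unit interval, a set of operators is
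  complete iff it preserves no non-trivial closed relation of arity at most three,
  and over any involutive quantale arity four suffices. Both bounds are optimal.
\end{abstract}

\section{Introduction}

Behavioural distances refine behavioural equivalences by saying how far two states
are from being equivalent. If systems are modelled as coalgebras and distances take
values in a quantale, then bisimilarity, similarity and their metric variants become
instances of a single notion, called a \emph{conformance} in~\cite{adj}. A
conformance can be described (i)~by a \emph{fixpoint equation}, built from the
Kantorovich lifting~\cite{bbkk}, or (ii)~by a \emph{modal logic}, as the largest
difference that formulas can observe. The logic is \emph{expressive} if the two
descriptions agree.

Beohar et al.~\cite{adj}, building on~\cite{galois}, relate~(i) and~(ii) through a
Galois connection. Their main theorem says that a logic is expressive, on all
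coalgebras and for all choices of atomic predicates, whenever its propositional
operators are \emph{compatible} with the modalities. They verify this for a
quantale-valued logic of directed distances that has infinitary conjunction and
sup-preserving modalities. They ask for finitary and undirected versions, and for a
general theory of expressive sets of operators, analogous to Post's theorem on
functional completeness~\cite{post}. Finitary logics are known to be expressive under
various sufficient conditions on the quantale, the operators and the
modalities~\cite{km,ws21,ws22,komorida,density}.

Our aim is to replace sufficient conditions by exact ones. We work with set functors
and finitary non-expansive operators, and treat directed and undirected distances
together. The results are as follows.

\begin{enumerate}
\item Over an integral quantale, the theorem of~\cite{adj} has a converse
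  (\cref{thm:converse}), and an expressive finitary logic exists iff the Kantorovich
  lifting preserves codirected meets (\cref{thm:cocont}). Nothing is assumed about
  the functor or the modalities.
\item Call a set of operators \emph{complete} if it is expressive for all finitary
  functors and all non-expansive modalities. Over an arbitrary quantale, a set is
  complete iff it approximates every operator and codirected meets of distances are
  metric limits (\cref{thm:complete}).
\item Over an involutive quantale, completeness is decided by the invariant relations
  of arity at most four. Arity three suffices for directed distances, and for both
  kinds of distances over $[0,1]$ (\cref{thm:post}). In particular, an incomplete set
  of operators on $[0,1]$ already fails on a system with five states. The bounds are
  optimal, no bound works for all quantales, and Post's \emph{finite} list of
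  relations has no counterpart over $[0,1]$ (\cref{prop:sharp}).
\item We find the exact class of quantales that admit finitary expressive logics for
  arbitrary modalities (\cref{thm:dcc}) and, among integral quantales, for the fuzzy
  diamond and box (\cref{thm:diamond}). Over some quantales the infinitary conjunction
  of~\cite{adj} cannot be replaced by any finitary operators.
\end{enumerate}

\noindent\emph{Roadmap.} \cref{sec:prelim} fixes the setting. \cref{sec:compat}
characterizes compatibility for a given functor, and \cref{sec:complete}
characterizes complete sets of operators. The Post-style criterion is derived in
\cref{sec:post}. Further classes of modalities and concrete quantales are studied in
\cref{sec:cases}, and \cref{sec:conclusion} discusses related work.

\section{Preliminaries}
\label{sec:prelim}

We fix notation and recall the theorem of~\cite{adj} in the form in which we use it.
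All functors are endofunctors on $\set$. Directed and codirected sets are non-empty.

\subsection{Quantales, Conformances and Operators}

A \emph{quantale} $(\V,\otimes,k)$ is a complete lattice with $\bot\neq\top$, together
with a commutative monoid structure whose multiplication distributes over all joins.
Its internal hom is determined by $u\otimes v\le w\iff u\le[v,w]$. We call $\V$
\emph{integral} if $k=\top$, in which case $u\otimes v\le u\land v$. We call it
\emph{involutive} if it is integral and the negation $\neg u=[u,\bot]$ satisfies
$\neg\neg u=u$.

Complete Boolean algebras, such as $\mathbf 2$, are involutive quantales under
$\otimes=\land$. So is $[0,1]$ with the reversed order and truncated addition, where
$[r,s]=\max(s-r,0)$ and $\neg r=1-r$. Unless stated otherwise, $[0,1]$ denotes this
quantale.

A \emph{directed pseudometric} on $X$ is a map $d\colon X\times X\to\V$ with
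$k\le d(x,x)$ and $d(x,y)\otimes d(y,z)\le d(x,z)$. We consider two cases.
\begin{itemize}
\item In the \emph{directed case}, $\Phi X$ consists of all directed pseudometrics on
  $X$, and $d_\V(u,v)=[u,v]$.
\item In the \emph{undirected case}, $\Phi X$ consists of the symmetric ones, and
  $d_\V(u,v)=[u,v]\land[v,u]$.
\end{itemize}
Statements that do not mention a case hold in both. Elements of $\Phi X$ are called
\emph{conformances} and carry the pointwise order $\preceq$. For $i\colon Y\to X$ we
put $i^*d=d\circ(i\times i)$. Sets $S\subseteq\V^X$ of predicates are related to
conformances by
\[
  \alpha(S)(x,y)=\bigwedge_{h\in S}d_\V(h(x),h(y)),\qquad
  \gamma(d)=\{h\in\V^X\mid d\preceq\alpha(\{h\})\}.
\]
We have $d\preceq\alpha(S)\iff S\subseteq\gamma(d)$, and we write
$\cl=\gamma\circ\alpha$. In both cases, $h$ is \emph{non-expansive}, i.e.\
$h\in\gamma(d)$, iff $d(x,y)\otimes h(x)\le h(y)$ for all $x,y$. Hence $\gamma(d)$
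contains every $d(x,\_)$ and is closed under $v\otimes\_$ and under arbitrary meets
and joins.

For $\V$-valued maps $f,g$ defined at least on $A$, we put
$d_A(f,g)=\bigwedge_{x\in A}d_\V(f(x),g(x))$. In particular this gives a conformance
$d_n$ on $\V^n$. An \emph{operator} is a non-expansive map $(\V^n,d_n)\to\V$ with
$n\ge0$ finite. The set of all operators is denoted by $\Oall$, and the
\emph{standard operators} are
\[
  \Ostd=\{\top,\bot,\land,\lor\}\cup\{v\otimes\_,\ d_\V(v,\_)\mid v\in\V\}.
\]
For $O\subseteq\Oall$, a set $S\subseteq\V^X$ is \emph{$O$-closed}, or
\emph{preserved by $O$}, if it is closed under pointwise application of the members
of~$O$. The least $O$-closed superset of $S$ is $\cl^O(S)$. Every $\gamma(d)$ is
$\Oall$-closed.

The next lemma is the usual McShane--Whitney extension, cf.~\cite{lawvere,adj,compos}.

\begin{lemmarep}
  \label{lem:ext}
  For $d\in\Phi X$, $A\subseteq X$ and a predicate $f$ defined on $A$, put
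  $\ext^d_Af=\bigvee_{x\in A}f(x)\otimes d(x,\_)$.
  \begin{enumerate}
  \item We have $\ext^d_Af\in\gamma(d)$ and $\ext^d_Af\ge f$ on $A$, with equality if
    $f$ is non-expansive on $A$.
  \item We have $\alpha(\gamma(d))=d$.
  \item If $d=\alpha(\{h_1,\dots,h_n\})$, then $\ext^d_Af=p(h_1,\dots,h_n)$ for an
    operator $p$. If $A$ is finite, then $p$ is a term over $\Ostd$.
  \end{enumerate}
\end{lemmarep}

\begin{proof}
  Item~1 follows from the closure properties of $\gamma(d)$, from $k\le d(y,y)$, and
  from $f(x)\otimes d(x,y)\le f(y)$. For item~2, the predicate $d(x,\_)$ shows that
  $\alpha(\gamma(d))(x,y)\le[d(x,x),d(x,y)]\le d(x,y)$; the other inequality holds in
  any Galois connection. For item~3 take
  $p(a_1,\dots,a_n)=\bigvee_{x\in A}f(x)\otimes\bigwedge_jd_\V(h_j(x),a_j)$, which
  lies in $\gamma(d_n)$.
\end{proof}

\subsection{Logic and Behaviour Functions}

A \emph{modality} for a functor $F$ is a natural transformation
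$\lambda\colon\V^{X}\to\V^{FX}$. It is \emph{non-expansive} if
$d_X(f,g)\le d_{FX}(\lambda f,\lambda g)$ for all $f,g\in\V^X$. The functor $F$ is
\emph{finitary} if every $t\in FX$ lies in the image of $FA\to FX$ for some finite
$A\subseteq X$. By naturality, $\lambda f(t)$ then depends only on $f|_A$.

For a set $\Lambda$ of modalities, let
$\Lambda S=\{\lambda h\mid\lambda\in\Lambda,h\in S\}$. The \emph{Kantorovich lifting}
is the monotone map $\kappa\colon\Phi X\to\Phi FX$ given by
$\kappa(d)=\alpha(\Lambda\gamma(d))$. For an inclusion $i\colon A\to X$, restriction
maps $\gamma(d)$ onto $\gamma(i^*d)$ by \cref{lem:ext}, so
\begin{equation}
  \label{eq:fibred}
  (Fi)^*\kappa(d)=\kappa(i^*d).
\end{equation}
A coalgebra $c\colon X\to FX$, a set $\Theta\subseteq\V^X$ of \emph{atoms} (called
constants in~\cite{adj}) and a set $O$ of operators determine the \emph{logic
function} and the \emph{behaviour function}
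\[
  \lo(S)=\{g\circ c\mid g\in\Lambda\cl^O(S)\}\cup\Theta,\qquad
  \be(d)=c^*\kappa(d)\land\alpha(\Theta).
\]
The least fixpoint $\mu\lo$ consists of the interpretations of all formulas that are
atoms or begin with a modality. The greatest fixpoint $\nu\be$ is the behavioural
conformance.

\begin{definition}
  The set $O$ is \emph{expressive} for $(F,\Lambda)$ if $\alpha(\mu\lo)=\nu\be$ for
  all $c$ and $\Theta$. It is \emph{compatible} with $(F,\Lambda)$ if, for all $X$ and
  all $O$-closed $S\subseteq\V^X$,
  \begin{equation}
    \label{eq:compat}
    \alpha(\Lambda S)=\kappa(\alpha(S)).
  \end{equation}
\end{definition}

\noindent This is the depth-1 self-separation property of~\cite{adj}, which is shown
there to be equivalent to compatibility of $\cl^O$. Since $S\subseteq\cl(S)$, the
inequality $\succeq$ in~\eqref{eq:compat} always holds.

\begin{theoremrep}[\cite{adj}]
  \label{thm:source}
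  We always have $\nu\be\preceq\alpha(\mu\lo)$. Equality holds if~\eqref{eq:compat}
  holds for $S=\cl^O(\mu\lo)$. In particular, compatible sets of operators are
  expressive.
\end{theoremrep}

\begin{proof}
  The set $\gamma(\nu\be)$ is $O$-closed, contains $\Theta$, and contains
  $\lambda h\circ c$ whenever it contains $h$. So it contains $\mu\lo$, which is the
  first claim. Let $d=\alpha(\mu\lo)$. Then also $d=\alpha(S)$, and~\eqref{eq:compat}
  gives $d=\alpha(\lo(\mu\lo))=c^*\alpha(\Lambda S)\land\alpha(\Theta)=\be(d)$. Hence
  $d\preceq\nu\be$.
\end{proof}

\section{Characterizing Compatibility}
\label{sec:compat}

In this section $F$ and $\Lambda$ are arbitrary. We first show how a failure of
compatibility, which concerns a single transition step, can be turned into a system on
which the logic fails.

\begin{lemmarep}
  \label{lem:realize}
  Let $S\subseteq\V^X$ be $O$-closed, and let $c_0\colon X\to FX$ be such that
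  $\lambda h\circ c_0\in S$ for all $h\in S$ and $\lambda\in\Lambda$.
  If~\eqref{eq:compat} fails for $S$, then $\alpha(\mu\lo)\neq\nu\be$ for some
  coalgebra and some set of atoms on $X+\{y_1,y_2\}$.
\end{lemmarep}

\begin{proof}
  Let~\eqref{eq:compat} fail at $t_1,t_2\in FX$, and let
  $i\colon X\to Y=X+\{y_1,y_2\}$ be the inclusion. Put $c(x)=Fi(c_0(x))$ for $x\in X$
  and $c(y_j)=Fi(t_j)$. Let $\Theta$ consist of the members of $S$, extended to
  $y_1,y_2$ by the value $\top$.

  The set $T=\{g\in\V^Y\mid g\circ i\in S\}$ is $O$-closed and contains $\Theta$. For
  $g\in T$ we have $\lambda g\circ c\circ i=\lambda(g\circ i)\circ c_0\in S$. Hence
  $\lo(T)\subseteq T$ and $\cl^O(\mu\lo)\subseteq T$. So each member of
  $\mu\lo=\lo(\mu\lo)$ takes at $y_1,y_2$ either the values $\top,\top$, or the values
  $\lambda h(t_1),\lambda h(t_2)$ for some $h\in S$ and $\lambda\in\Lambda$.

  Let $b=\nu\be$. From $b\preceq\alpha(\Theta)$ we get $i^*b\preceq\alpha(S)$. If
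  $\alpha(\mu\lo)=b$, then~\eqref{eq:fibred} yields
  \[
    \alpha(\Lambda S)(t_1,t_2)\le b(y_1,y_2)\le\kappa(b)(c(y_1),c(y_2))
    =\kappa(i^*b)(t_1,t_2)\le\kappa(\alpha(S))(t_1,t_2),
  \]
  contradicting the choice of $t_1,t_2$.
\end{proof}

Over an integral quantale, every truth value is a nullary operator. If all of them are
available, we obtain the converse of \cref{thm:source}.

\begin{theoremrep}
  \label{thm:converse}
  Let $\V$ be integral and let $O$ contain all nullary operators. Then $O$ is
  expressive for $(F,\Lambda)$ iff it is compatible with $(F,\Lambda)$.
\end{theoremrep}

\begin{proof}
  Suppose that~\eqref{eq:compat} fails for an $O$-closed set $S$. Then
  $FX\neq\emptyset$, so there is a constant map $c_0\colon X\to FX$. Every
  $\lambda h\circ c_0$ is constant and thus lies in $S$, so \cref{lem:realize}
  applies. The other direction is \cref{thm:source}.
\end{proof}

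We call $\kappa$ \emph{co-continuous} if
$\kappa(\bigwedge_id_i)=\bigwedge_i\kappa(d_i)$ for every set $X$ and every codirected
family $(d_i)$ in $\Phi X$. If $F$ is finitary, then by~\eqref{eq:fibred} it suffices
to check this for finite~$X$.

\begin{theoremrep}
  \label{thm:cocont}
  Consider the following statements.
  \begin{enumerate}
  \item The lifting $\kappa$ is co-continuous.
  \item The set $\Oall$ is compatible with $(F,\Lambda)$.
  \item Some set of operators is expressive for $(F,\Lambda)$.
  \end{enumerate}
  Over every quantale, 1 and 2 are equivalent and imply 3. Over an integral quantale,
  all three are equivalent. If $F$ is finitary and 1 holds, then already $\Ostd$ is
  compatible, and $\lor$ can be omitted from it if all modalities preserve finite
  joins.
\end{theoremrep}

\begin{proof}
  $1\Rightarrow2$. Let $S$ be $\Oall$-closed and let $S_0$ range over its finite
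  subsets. By \cref{lem:ext} with $A=X$ we have $\cl(S_0)\subseteq S$, hence
  \begin{equation}
    \label{eq:finite-step}
    \alpha(\Lambda S)\preceq\kappa(\alpha(S_0)).
  \end{equation}
  The $\alpha(S_0)$ form a codirected family with meet $\alpha(S)$, so~1
  gives~\eqref{eq:compat}.

  Now let $F$ be finitary and $S$ only $\Ostd$-closed. It suffices to
  prove~\eqref{eq:finite-step} again. Let $t_1,t_2\in FX$ come from $FA$ with $A$
  finite, let $d_0=\alpha(S_0)$ and $f\in\gamma(d_0)$. By \cref{lem:ext},
  $g=\ext^{d_0}_Af$ lies in $S$ and agrees with $f$ on $A$. So
  $\lambda g(t_j)=\lambda f(t_j)$, and~\eqref{eq:finite-step} follows. If $\lor$ is
  omitted, $g$ is still a finite join of members of $S$. If $\lambda$ preserves this
  join, then $\lambda g\in\cl(\Lambda S)$, which is enough.

  $2\Rightarrow1$. The directed union $S=\bigcup_i\gamma(d_i)$ is $\Oall$-closed,
  because operators are finitary. We have $\alpha(S)=\bigwedge_id_i$ by
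  \cref{lem:ext}, and $\alpha(\Lambda S)=\bigwedge_i\kappa(d_i)$. Now
  apply~\eqref{eq:compat}.

  $2\Rightarrow3$ is \cref{thm:source}. For $3\Rightarrow2$, note that adding
  operators enlarges $\mu\lo$, while $\nu\be\preceq\alpha(\mu\lo)$ remains true. So
  $\Oall$ is expressive, and \cref{thm:converse} applies.
\end{proof}

\begin{example}
  Integrality cannot be dropped from $3\Rightarrow1$. Let $\V$ be the chain
  $\bot<k<\dots<a_2<a_1=\top$, where $\otimes$ is the maximum, except that $\bot$ is
  absorbing. Let $FX=X+\{*\}$. Take one modality with constant value $k$, and one
  with $\lambda f(t)=\top$ if $t\in X$ and $f(t)=k$, and $\lambda f(t)=\bot$
  otherwise. On $X=\{x\}$, the conformances $a_n$ have meet $k$, but
  $\kappa(a_n)(x,*)=k$ and $\kappa(k)(x,*)=\bot$.

  Nevertheless $\Ostd$ is expressive. On any coalgebra, $S=\cl^{\Ostd}(\mu\lo)$
  contains the constant predicate $k$, which forces distances into $\{\bot,k\}$. On
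  each finite set of states, $\alpha(S)$ therefore agrees with $\alpha(S_0)$ for some
  finite $S_0\subseteq S$. So~\eqref{eq:compat} holds for this $S$ by \cref{lem:ext}.
\end{example}

\section{Complete Sets of Operators}
\label{sec:complete}

We now ask which operators can be combined safely with any modalities.

\begin{definition}
  A set of operators is \emph{complete} if it is expressive for every finitary functor
  and every set of non-expansive modalities.
\end{definition}

\subsection{Approximation and Finite Tests}

Put $\delta_A(f,g)=d_A(f,g)\otimes d_A(g,f)$. The \emph{L-closure}~\cite{ht} of
$S\subseteq\V^A$ is
\[
  \overline S=\Big\{f\in\V^A\;\Big|\;k\le\bigvee_{g\in S}\delta_A(f,g)\Big\}.
\]
For finite $A$, this is the Euclidean closure if $\V=[0,1]$, and it is $S$ itself if
$\V$ is a finite integral chain. Let $T_n$ be the set of $n$-ary term operations
over~$O$, including the projections.

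\begin{definition}
  The set $O$ \emph{approximates} an $n$-ary operator $p$ \emph{on}
  $B\subseteq\V^n$ if $k\le\bigvee_{q\in T_n}\delta_B(p,q)$. It \emph{approximates}
  $p$ if it does so on every finite $B$. It passes the \emph{$m$-point test} if
  $\cl(S)\subseteq\overline S$ for every $O$-closed $S\subseteq\V^A$ with $|A|\le m$.
\end{definition}

\noindent If $O$ passes the $m$-point test, then it approximates every operator $p$ on
every $B$ with $|B|\le m$. Indeed, $T_n|_B$ is $O$-closed and contains the
projections, so $p|_B\in\cl(T_n|_B)$.

\begin{lemmarep}
  \label{lem:closure}
  Let $A$ be finite and let $S\subseteq\V^A$ be $O$-closed.
  \begin{enumerate}
  \item L-closure is a closure operator, and every $\gamma(d)$ is L-closed.
  \item If $O$ approximates $p$ and $h_1,\dots,h_n\in S$, then
    $p(h_1,\dots,h_n)\in\overline S$.
  \item If $\V$ is integral, then $\overline S$ is $O$-closed.
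  \end{enumerate}
\end{lemmarep}

\begin{proof}
  1. The first claim follows from $k\le\delta_A(f,f)$ and
  $\delta_A(f,g)\otimes\delta_A(g,h)\le\delta_A(f,h)$. For $g\in\gamma(d)$, the
  triangle inequality gives $d(x,y)\otimes\delta_A(f,g)\le d_\V(f(x),f(y))$. Taking
  the join over $g$ proves the second claim.

  2. Let $B$ be the image of $\vec h=(h_1,\dots,h_n)\colon A\to\V^n$. For $q\in T_n$
  we have $q(\vec h)\in S$ and $\delta_A(p(\vec h),q(\vec h))=\delta_B(p,q)$.

  3. Let $p\in O$, $g_j\in\overline S$ and $h_j\in S$. Non-expansiveness and
  integrality give $\delta_A(p(\vec g),p(\vec h))\ge\bigotimes_j\delta_A(g_j,h_j)$.
  The join of the right-hand side over all $\vec h$ is $\top$.
\end{proof}

The condition on the quantale will only concern values that occur as distances. Let
$\W=\V$ in the directed case, and $\W=\{u\mid u\otimes u\otimes u\le u\}$ in the
undirected case. Every conformance takes its values in $\W$, and $\W=\V$ whenever $\V$
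is integral. The condition says that codirected meets are limits:
\begin{equation}
  \tag{C}\label{eq:C}
  k=\bigvee_{u\in D}\Big(k\land\big[u,\textstyle\bigwedge D\big]\Big)
  \qquad\text{for all codirected }D\subseteq\W.
\end{equation}

Our positive result also covers infinite branching. For a modality $\lambda$, an
element $t\in FX$ and a finite set $A\subseteq X$, put
\[
  \varepsilon_A(t)=\bigwedge_{f,g\in\V^X}
  \big[d_A(f,g),\,d_\V(\lambda f(t),\lambda g(t))\big].
\]
This value increases with $A$. We call $\lambda$ \emph{finitely approximable} if
$k\le\bigvee_A\varepsilon_A(t)$ for all $X$ and $t$; compare finitary separability
in~\cite{ws22}. A non-expansive modality of a finitary functor has this property,
since $k\le\varepsilon_A(t)$ when $t$ comes from $FA$. So does expectation on
countably supported distributions, where $\varepsilon_A(t)$ is numerically at most the
mass of $X\setminus A$.

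\subsection{The Completeness Theorem}

The necessity proofs rest on two constructions. The first encodes a pair of functions
on $\V^A$ in a single modality.

\begin{lemmarep}
  \label{lem:tester}
  Let $A$ be finite, let $S\subseteq\V^A$ be $O$-closed, and let
  $\psi_1,\psi_2\colon\V^A\to\V$ agree on~$S$. Define a modality for $FX=X+X^A+X^A$ by
  \[
    \lambda g(\mathrm{in}_0(x))=g(x),\qquad
    \lambda g(\mathrm{in}_j(s))=\psi_j(g\circ s)\quad(j=1,2).
  \]
  It is non-expansive if $\psi_1,\psi_2$ are. If
  $k\not\le[\psi_1(f),\psi_2(f)]$ for some $f\in\cl(S)$, then $O$ fails to be
  expressive for $(F,\{\lambda\})$ on a coalgebra with $|A|+2$ states.
\end{lemmarep}

\begin{proof}
  The first claim follows from $d_X(g,g')\le d_A(g\circ s,g'\circ s)$. For
  $t_j=\mathrm{in}_j(\mathrm{id}_A)$ we have $k\le\alpha(\Lambda S)(t_1,t_2)$, whereas
  $\kappa(\alpha(S))(t_1,t_2)\le[\psi_1(f),\psi_2(f)]$. Apply \cref{lem:realize} with
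  $c_0=\mathrm{in}_0$.
\end{proof}

The second turns a codirected set into a set of predicates on three points.

\begin{lemmarep}
  \label{lem:SD}
  Let $D\subseteq\W$ be codirected, with meet $\ell$. Then
  \[
    S_D=\{g\in\V^{\{0,1,2\}}\mid u\le d_\V(g(0),g(1))\text{ for some }u\in D\}
  \]
  is $\Oall$-closed, and $\cl(S_D)$ contains a predicate $f_D$ with $f_D(0)\ge k$,
  $f_D(1)=\ell$ and $f_D(2)=k$.
\end{lemmarep}

\begin{proof}
  Finitely many members of $S_D$ have a common witness $u\in D$, and operators
  preserve the inequality $u\le d_\V(g(0),g(1))$. For $u\in D$, let $e_u=k$ in the
  directed case and $e_u=k\lor(u\otimes u)$ in the undirected case. Then
  $u\otimes e_u\le u$, and in the undirected case also $u\otimes u\le e_u$. So
  $(e_u,u,k)\in S_D$. Let $f_D$ be the meet of these predicates.
\end{proof}

\begin{theoremrep}
  \label{thm:complete}
  For every quantale $\V$ and every set $O$ of operators, the following are
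  equivalent.
  \begin{enumerate}
  \item $O$ is complete.
  \item $O$ is compatible with, hence expressive for, every functor and every set of
    finitely approximable modalities.
  \item $O$ passes the $m$-point test for every $m$.
  \item $\V$ satisfies~\eqref{eq:C} and $O$ approximates every operator.
  \end{enumerate}
  If $O$ fails the $m$-point test, then it fails to be expressive for a polynomial
  functor with one non-expansive modality, on a coalgebra with at most $m+2$ states.
\end{theoremrep}

\begin{proof}
  $2\Rightarrow1$ is immediate.

  $1\Rightarrow3$. Let $A$ be finite, $S\subseteq\V^A$ be $O$-closed and
  $f\in\cl(S)\setminus\overline S$. Define
  \[
    \psi_1(g)=d_A(f,g),\qquad\psi_2(g)=\bigvee_{h\in S}d_A(f,h)\otimes d_A(h,g).
  \]
  Both maps lie in $\gamma(d_A)$, and they agree on $S$ by \cref{lem:ext}(1). Since
  $k\le\psi_1(f)$, we have
  $[\psi_1(f),\psi_2(f)]\le\psi_2(f)=\bigvee_{h\in S}\delta_A(f,h)$, and this is not
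  above $k$. By \cref{lem:tester}, $O$ is not complete. This also proves the last
  claim of the theorem.

  $3\Rightarrow2$. Let $S\subseteq\V^X$ be $O$-closed, $f\in\cl(S)$,
  $\lambda\in\Lambda$, $t_1,t_2\in FX$ and $e=\alpha(\Lambda S)(t_1,t_2)$. We must
  show $e\le d_\V(\lambda f(t_1),\lambda f(t_2))$. For $g\in S$ and finite
  $A\subseteq X$ we have
  \begin{align*}
    \varepsilon_A(t_1)\otimes d_A(f,g)&\le d_\V(\lambda f(t_1),\lambda g(t_1)),\\
    e&\le d_\V(\lambda g(t_1),\lambda g(t_2)),\\
    \varepsilon_A(t_2)\otimes d_A(g,f)&\le d_\V(\lambda g(t_2),\lambda f(t_2)).
  \end{align*}
  Multiplying these gives
  \[
    \varepsilon_A(t_1)\otimes\varepsilon_A(t_2)\otimes\delta_A(f,g)\otimes e
    \le d_\V(\lambda f(t_1),\lambda f(t_2)).
  \]
  The set $S|_A$ is $O$-closed and $f|_A\in\cl(S|_A)$, so
  $k\le\bigvee_{g\in S}\delta_A(f,g)$ by~3. Take the join over $g$ and then the
  directed join over $A$.

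  $3\Rightarrow4$. We have already seen that $O$ approximates every operator. Let
  $D\subseteq\W$ be codirected with meet $\ell$, and let $A=\{0,1,2\}$. By
  \cref{lem:SD} and the $3$-point test, $f=f_D$ lies in $\overline{S_D}$. Let
  $g\in S_D$ with witness $u$. The point $2$ gives
  $\delta_A(f,g)\le[k,g(2)]\otimes[g(2),k]\le k$. The points $0$ and $1$ give
  \[
    u\otimes\delta_A(f,g)\le u\otimes g(0)\otimes[g(1),\ell]
    \le g(1)\otimes[g(1),\ell]\le\ell.
  \]
  Thus $\delta_A(f,g)\le k\land[u,\ell]$, and taking joins yields~\eqref{eq:C}.

  $4\Rightarrow3$. Let $A$ be finite, $S\subseteq\V^A$ be $O$-closed, $d=\alpha(S)$
  and $f\in\gamma(d)$. For a finite $S_0\subseteq S$ put
  \[
    d_0=\alpha(S_0),\qquad f_0=\ext^{d_0}_Af,\qquad
    e_0=\bigotimes_{x,y\in A}\big(k\land[d_0(x,y),d(x,y)]\big).
  \]
  By \cref{lem:ext}(3) and \cref{lem:closure}(2), $f_0\in\overline S$. All factors of
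  $e_0$ are below $k$, so $e_0\otimes d_0(x,y)\le d(x,y)$ for all $x,y$. Hence
  $e_0\otimes f_0\le\ext^d_Af=f$ and $e_0\otimes f\le f\le f_0$. Therefore
  $e_0\otimes e_0\le\delta_A(f,f_0)$.

  For fixed $x,y$, the values $d_0(x,y)$ form a codirected subset of $\W$ with meet
  $d(x,y)$. So each factor of $e_0$ increases with $S_0$ and has join $k$
  by~\eqref{eq:C}. Finite products commute with directed joins, so
  $\bigvee_{S_0}e_0\otimes e_0=k$. Thus
  $f\in\overline{\overline S}=\overline S$.
\end{proof}

By \cref{lem:ext}, every operator agrees with a term over $\Ostd$ on any given finite
set. We obtain:

\begin{corollary}
  \label{cor:C}
  A quantale admits a complete set of operators iff it satisfies~\eqref{eq:C}, and in
  that case $\Ostd$ is complete.
\end{corollary}

\section{A Post-Style Criterion}
\label{sec:post}

Post's theorem says that a set of Boolean functions is functionally complete iff it
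preserves none of five relations: $\{0\}$, $\{1\}$, $\neq$, $\le$, and the quadruples
of even parity. The criterion inspects the functions one at a time, and the relations
have arity at most four. We look for a criterion of this form for expressiveness. In
this section $\V$ is integral.

\subsection{Obstructions}

The relations $\gamma(d)$ are preserved by all operators and count as trivial.

\begin{definition}
  An \emph{obstruction} of arity $m$ is an L-closed set $R\subseteq\V^m$ that is not
  of the form $\gamma(d)$.
\end{definition}

\begin{lemmarep}
  \label{lem:obstruction}
  A set $O$ passes the $m$-point test iff it preserves no obstruction of arity at
  most $m$.
\end{lemmarep}

\begin{proof}
  If $O$ passes the test and preserves an L-closed $R$ of arity at most $m$, then
  $\cl(R)\subseteq\overline R=R$, so $R=\gamma(\alpha(R))$. Conversely, let
  $S\subseteq\V^A$ be $O$-closed with $|A|\le m$. By \cref{lem:closure}, $\overline S$
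  is L-closed and preserved by $O$. If it is not an obstruction, then it is some
  $\gamma(d)\supseteq S$, and hence contains $\cl(S)$.
\end{proof}

So, by \cref{thm:complete}, $O$ is complete iff it preserves no obstruction of any
finite arity. To bound the arity, we use the lattice argument familiar from the
Stone--Weierstraß and Baker--Pixley theorems~\cite{bp}.

\begin{lemmarep}
  \label{lem:lattice}
  If $O$ passes the $2$-point test and approximates $\land$ and $\lor$, then $O$ is
  complete.
\end{lemmarep}

\begin{proof}
  Let $A$ be finite with $|A|>2$, let $S\subseteq\V^A$ be $O$-closed and
  $f\in\cl(S)$. By \cref{lem:closure}, $\overline S$ is closed under $\land$ and
  $\lor$. For any family $(g_{xy})_{x,y\in A}$ in $S$, the predicate
  $g=\bigvee_x\bigwedge_yg_{xy}$ therefore lies in $\overline S$. Put
  \[
    e=\bigwedge_{x,y}d_{\{x,y\}}(f,g_{xy}),\qquad
    e'=\bigwedge_{x,y}d_{\{x,y\}}(g_{xy},f).
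  \]
  Since $\bigwedge_yg_{zy}(z)\le g(z)\le\bigvee_xg_{xz}(z)$ for all $z\in A$, we have
  $e\otimes f\le g$ and $e'\otimes g\le f$. In the undirected case $e=e'$. So in both
  cases
  \[
    \delta_A(f,g)\ge e\otimes e'\ge\bigotimes_{x,y}\delta_{\{x,y\}}(f,g_{xy}).
  \]
  By the $2$-point test, the join of the right-hand side over all families is $\top$.
  Hence $f\in\overline S$, and \cref{thm:complete} applies.
\end{proof}

\subsection{Bounding the Arity}

\begin{theoremrep}
  \label{thm:post}
  Let $\V$ be involutive. A set of operators is complete iff it preserves no
  obstruction of arity at most $m$, where
  \begin{enumerate}
  \item $m=3$ in the directed case;
  \item $m=4$ in the undirected case;
  \item $m=3$ in both cases if $\V=[0,1]$.
  \end{enumerate}
\end{theoremrep}

\begin{proof}
  Necessity follows from \cref{thm:complete} and \cref{lem:obstruction}. Assume that
  $O$ passes the $m$-point test. By \cref{lem:lattice}, we have to show that $O$
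  approximates $\land$ and $\lor$.

  It suffices to treat one of the two. Indeed, $[u,v]=[\neg v,\neg u]$, so the dual
  $\neg p(\neg\_,\dots,\neg\_)$ of an operator $p$ is an operator. Moreover
  $\cl(\neg S)=\neg\cl(S)$ and $\delta_A(\neg f,\neg g)=\delta_A(f,g)$. So the duals
  of the members of $O$ also pass the $m$-point test, and they approximate one lattice
  operation iff $O$ approximates the other.

  Write $\mt(a,b)=a\land b$ and $\mathbf 1=(\top,\top)$. Every binary operator $q$
  satisfies
  \begin{align}
    q(\mathbf 1)\otimes(a\land b)&\le q(a,b),\label{eq:E1}\\
    \neg q(\vec v)\otimes q(\vec u)&\le a
      \qquad\text{whenever }\neg a\le d_2(\vec u,\vec v).\label{eq:E2}
  \end{align}
  The first holds because $d_2(\mathbf 1,(a,b))=a\land b$. For the second,
  $\neg a\otimes q(\vec u)\le q(\vec v)$ gives
  $\neg q(\vec v)\otimes q(\vec u)\le\neg\neg a=a$.

  \medskip\noindent\emph{1. The directed case.} Let
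  $B=\{\mathbf 1,(\bot,\top),(\top,\bot)\}$ and $q\in T_2$. We have
  $d_B(\mt,q)\le q(\mathbf 1)$, so $d_B(\mt,q)\le d_{\V^2}(\mt,q)$
  by~\eqref{eq:E1}. Next, $d_B(q,\mt)\le\neg q(\bot,\top)$ and
  $d_2((a,b),(\bot,\top))=\neg a$, so $d_B(q,\mt)\otimes q(a,b)\le a$
  by~\eqref{eq:E2}. The same holds with $b$ on the right, so
  $d_B(q,\mt)\le d_{\V^2}(q,\mt)$. Thus $\delta_B(\mt,q)\le\delta_{\V^2}(\mt,q)$.
  Since $O$ approximates $\mt$ on $B$, it approximates $\mt$.

  \medskip\noindent\emph{2. The undirected case.} We show by induction on $|B|$ that
  $O$ approximates $\mt$ on every finite $B\ni\mathbf 1$. For $|B|\le4$ this holds by
  assumption. Otherwise choose distinct $b_1,b_2\in B\setminus\{\mathbf 1\}$ and put
  $B_j=B\setminus\{b_j\}$. For $g_1,g_2,q\in T_2$, let $\vec g=(g_1,g_2)$ and
  \[
    C=\{\mathbf 1,(\bot,\bot),\vec g(b_1),\vec g(b_2)\},\qquad
    e_j=d_{B_j}(\mt,g_j),\qquad e=d_C(\mt,q).
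  \]
  We claim that for all $b\in B$,
  \begin{equation}
    \label{eq:glue}
    e_1\otimes e_2\otimes e\le d_\V(\mt(b),q(\vec g(b))).
  \end{equation}

  Let $b\in B_1\cap B_2$ and $t=\mt(b)$. We have $e\le q(\mathbf 1)$ and
  $e\le\neg q(\bot,\bot)$, and also $d_2((t,t),(\bot,\bot))=\neg t$.
  So~\eqref{eq:E1} and~\eqref{eq:E2} give $e\le d_\V(t,q(t,t))$. Furthermore
  $e_1\land e_2\le d_2((t,t),\vec g(b))\le d_\V(q(t,t),q(\vec g(b)))$. The triangle
  inequality yields~\eqref{eq:glue}.

  Let $b=b_1$; the case $b=b_2$ is symmetric. Since $b_1\in B_2$, we have
  $e_2\otimes\mt(b_1)\le g_2(b_1)$ and $e_2\otimes g_2(b_1)\le\mt(b_1)$. Since
  $\mathbf 1\in B_1$, we have $e_1\le g_1(\mathbf 1)$, so
  $e_1\otimes\mt(b_1)\le g_1(b_1)$ by~\eqref{eq:E1}. Together these give
  $e_1\land e_2\le d_\V(\mt(b_1),\mt(\vec g(b_1)))$. Since $\vec g(b_1)\in C$, we have
  $e\le d_\V(\mt(\vec g(b_1)),q(\vec g(b_1)))$, and~\eqref{eq:glue} follows.

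  Taking the meet over $b$ in~\eqref{eq:glue} and squaring, we obtain
  \[
    \delta_{B_1}(\mt,g_1)\otimes\delta_{B_2}(\mt,g_2)\otimes\delta_C(\mt,q)
    \le\delta_B(\mt,q(g_1,g_2)).
  \]
  Take the join over $q$, using $|C|\le4$, and then over $g_1,g_2$, using the
  induction hypothesis. The left-hand side becomes $\top$, as required.

  \medskip\noindent\emph{3. The unit interval.} By item~1, only the undirected case
  remains. We use the numerical order, so operators are the $1$-Lipschitz maps for the
  maximum norm. Let $\mathcal C$ be the set of uniform limits of term operations. It
  is closed under composition, and by the Arzelà--Ascoli theorem its $n$-ary part
  $\mathcal C_n$ is compact. Together with the $3$-point test and \cref{lem:ext}, this
  shows:
  \begin{quote}
    $(*)$ Every $1$-Lipschitz map from at most three points of $[0,1]^n$ to $[0,1]$
    extends to a member of $\mathcal C_n$.
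  \end{quote}
  We prove $\min\in\mathcal C$ in three steps.

  \emph{Step 1: $\max(\_,r)\in\mathcal C$ for all $r\in[0,1]$.} Let
  $r_n=r(1-2^{-n})$, so that $r_{n+1}$ is the midpoint of $[r_n,r]$. By $(*)$ there is
  $u_n\in\mathcal C_1$ with $u_n(r_n)=r$, $u_n(r_{n+1})=r_{n+1}$ and $u_n(1)=1$. Being
  $1$-Lipschitz, $u_n$ is the identity on $[r_{n+1},1]$ and reflects $[r_n,r_{n+1}]$
  onto $[r_{n+1},r]$. So $u_n\circ\dots\circ u_0$ is the identity on $[r,1]$ and maps
  $[0,r]$ into $[r_{n+1},r]$. These composites converge uniformly to $\max(\_,r)$.

  \emph{Step 2: for all $a,b\in[0,1]$, some $g\in\mathcal C_2$ has $g(1,1)=1$ and
  vanishes at $(0,0)$, $(a,0)$ and $(0,b)$.} Consider
  \[
    R=\{(g(1,1),g(0,0),g(a,0),g(0,b))\mid g\in\mathcal C_2\}.
  \]
  This set is compact, is preserved by $\mathcal C$, and contains $(1,0,a,0)$ and
  $(1,0,0,b)$. Choose $x=(1,0,a',0)$ and $y=(1,0,0,b')$ in $R$ with $M=\max(a',b')$
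  minimal.

  By $(*)$ there is $q\in\mathcal C_2$ with $q(1,1)=1$ and $q(a'/2,0)=q(0,b'/2)=0$.
  The tuple $q(x,y)\in R$ has first entry $1$, and its other entries are at most
  $M/2$. By Step~1, $w=(1,M/2,M/2,M/2)\in R$. The pair $(x,w)$ takes at most three
  different values on the four coordinates, and by $(*)$ some member of
  $\mathcal C_2$ agrees with $\min$ on these values. Hence
  $(1,0,\min(a',M/2),0)\in R$. Likewise $(1,0,0,\min(b',M/2))\in R$. Minimality gives
  $M\le M/2$, so $M=0$ and $(1,0,0,0)\in R$.

  \emph{Step 3.} Let $Z=\{(x,y)\in[0,1]^2\mid\min(x,y)=0\}$. We show by induction that
  for each finite $Z_0\subseteq Z$, some $g\in\mathcal C_2$ has $g(1,1)=1$ and
  vanishes on $Z_0$. For $|Z_0|\le2$ use $(*)$. Otherwise pick distinct
  $z_1,z_2\in Z_0$, and let $g_j$ work for $Z_0\setminus\{z_j\}$. Then $(g_1,g_2)$
  fixes $(1,1)$ and maps $Z_0$ into a set of the form $\{(0,0),(a,0),(0,b)\}$. Compose
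  it with the function from Step~2.

  By compactness, some $g\in\mathcal C_2$ has $g(1,1)=1$ and vanishes on all of $Z$.
  As $g$ is $1$-Lipschitz, the first property gives $g\ge\min$ and the second gives
  $g\le\min$.
\end{proof}

\noindent For $\V=\mathbf 2$ in the undirected case, all Boolean functions are
operators. By \cref{thm:complete}, the complete sets are then the functionally
complete sets that contain a nullary operator, and item~2 recovers the arity bound in
Post's theorem.

\begin{example}
  On $[0,1]$, in the undirected case, consider $\min$, $\max$, $1-\_$ and all
  constants. Let $R$ be the square $[0,1]^2$ without the pairs that have one entry
  below $1/4$ and the other above $3/4$. Each of these operators preserves $R$. The
  set $R$ is closed, and it is not of the form $\gamma(d)$, since it contains
  $(1/4,1)$ but not $(1/5,4/5)$. So the operators are incomplete, and they fail on a
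  system with four states.
\end{example}

\subsection{Optimality}

The third item below adapts Słupecki's class of non-surjective
functions~\cite{slupecki}.

\begin{propositionrep}
  \label{prop:sharp}
  \begin{enumerate}
  \item Over $[0,1]$, some incomplete set passes the $2$-point test.
  \item Over $\mathbf 2$, in the undirected case, some incomplete set passes the
    $3$-point test.
  \item For every $m$ there is a finite integral quantale over which some incomplete
    set passes the $m$-point test.
  \item Over $[0,1]$, there is no finite list of obstructions such that every
    incomplete set preserves one of them.
  \end{enumerate}
\end{propositionrep}

\begin{proof}
  In items~1 and~4 we use the numerical order.

  1. Let $O$ consist of all operators of arity at most $1$. Its terms depend on at
  most one variable, so it does not approximate $\min$ on $\{0,1\}^2$. Let
  $S\subseteq[0,1]^A$ be $O$-closed with $|A|\le2$, and let $f\in\cl(S)$. If $f$ is
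  constant, then $f\in S$. Otherwise $A=\{x,y\}$ with $r=f(y)-f(x)>0$. For
  $0<\epsilon<r$ there is $h\in S$ with $s=d_\V(h(x),h(y))>r-\epsilon$. The map sending
  $h(x)$ to $f(x)$ and $h(y)$ to $f(x)+\min(r,s)$ is non-expansive, so it extends to a
  unary operator $p$. Then $p(h)\in S$ is within $\epsilon$ of $f$.

  2. Let $O$ consist of the two constants and addition modulo~$2$. Its terms are
  affine, so it does not approximate $\land$. An $O$-closed set is a linear subspace
  containing the all-one vector. On at most three points, such a subspace consists of
  the constant vectors, or is the whole space, or is defined by equating two of three
  coordinates. Each of these is of the form $\gamma(d)$.

  3. Let $\V=\{0<1<\dots<m+1\}$ with $\otimes=\min$, and let $O$ consist of all
  non-surjective operators. Every term operation is a projection or non-surjective, so
  $O$ does not approximate $\land$ on $\V^2$. Let $S\subseteq\V^A$ be $O$-closed with
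  $|A|\le m$, and let $f\in\cl(S)$. As $S$ is finite, \cref{lem:ext} gives
  $f=p(\vec h)$ for an operator $p$ and a tuple $\vec h$ in $S$. The predicate $f$
  misses some value $j\le m$. Let $s\colon\V\to\V$ send $j$ to $j+1$ and fix all other
  values. It is monotone, and for $a>b$ we have $[a,b]=b\le s(b)\le[s(a),s(b)]$. So
  $s$ is an operator, $s\circ p\in O$, and $f=s(p(\vec h))\in S$.

  4. For $0<r<1$ let $O_r=\{r\cdot p\mid p\in\Oall\}$. Every term operation over $O_r$
  is a projection or bounded by $r$, so $O_r$ does not approximate $\min$ and is
  incomplete. Given a finite list as in the statement, one of its members $R$ is
  preserved by $O_r$ for $r$ arbitrarily close to $1$. Being closed, $R$ is preserved
  by $\Oall$. But $[0,1]$ satisfies~\eqref{eq:C}, so $\Oall$ is complete and preserves
  no obstruction.
\end{proof}

\section{Case Studies}
\label{sec:cases}

Condition~\eqref{eq:C} is the exact requirement for non-expansive modalities. We now
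determine the corresponding requirements for arbitrary modalities and for the fuzzy
diamond and box, and compare them on concrete quantales.

\subsection{Arbitrary Modalities}

\begin{theoremrep}
  \label{thm:dcc}
  For every quantale, the following are equivalent.
  \begin{enumerate}
  \item $\W$ has no infinite strictly descending chain.
  \item $\Ostd$ is expressive for all finitary functors and all sets of modalities.
  \item Some set of operators is expressive for all finitary functors and all sets of
    modalities.
  \end{enumerate}
\end{theoremrep}

\begin{proof}
  Under~1, every codirected family of conformances on a finite set has a least
  element. So $\kappa$ is co-continuous for finitary $F$, and \cref{thm:cocont}
  gives~2. Clearly 2 implies~3.

  Suppose that $D\subseteq\W$ is an infinite strictly descending sequence, with meet
  $\ell$. Then $f_D\notin S_D$, since $d_\V(f_D(0),f_D(1))\le[k,\ell]=\ell$. Let
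  $\psi_1$ take the value $\top$ at $f_D$ and $\bot$ elsewhere, and let $\psi_2$ be
  constantly $\bot$. These maps agree on $S_D$, and
  $[\psi_1(f_D),\psi_2(f_D)]=\bot$. By \cref{lem:tester,lem:SD}, no set of operators
  is expressive for the resulting modality.
\end{proof}

\subsection{Fuzzy Transition Systems}

Let $P_\V X$ be the set of maps $t\colon X\to\V$ that differ from $\bot$ at only
finitely many points, with $P_\V f(t)(y)=\bigvee_{f(x)=y}t(x)$. The \emph{fuzzy
diamond} and the \emph{fuzzy box} are
\[
  \Diamond f(t)=\bigvee_{x}t(x)\otimes f(x),\qquad
  \Box f(t)=\bigwedge_{x}[t(x),f(x)].
\]
Here the relevant condition is that joins and products preserve codirected meets:
\begin{equation}
  \tag{M}\label{eq:M}
  w\lor\Big(v\otimes\bigwedge D\Big)=\bigwedge_{u\in D}\big(w\lor(v\otimes u)\big)
  \qquad\text{for all }v,w\in\V\text{ and codirected }D\subseteq\V.
\end{equation}

\begin{theoremrep}
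  \label{thm:diamond}
  For an integral quantale, the following are equivalent.
  \begin{enumerate}
  \item $\V$ satisfies~\eqref{eq:M}.
  \item $\Ostd$ is expressive for all finitary functors and all sets of modalities
    that preserve codirected meets.
  \item Some set of operators is expressive for $(P_\V,\{\Diamond\})$.
  \item Some set of operators is expressive for $(P_\V,\{\Box\})$.
  \end{enumerate}
\end{theoremrep}

\begin{proof}
  $1\Rightarrow2$. By~\eqref{eq:M}, the maps $v\otimes\_$ and $w\lor\_$ preserve
  codirected meets, and hence so do finite joins. Let $(d_i)$ be a codirected family
  on a finite set $X$, with meet $d$, and let $f\in\gamma(d)$. The predicates
  $f_i=\ext^{d_i}_Xf\in\gamma(d_i)$ form a codirected family with meet
  $\ext^d_Xf=f$. So $\lambda f=\bigwedge_i\lambda f_i$ is non-expansive for
  $\bigwedge_i\kappa(d_i)$. Thus $\kappa$ is co-continuous, and \cref{thm:cocont}
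  applies.

  The box always preserves codirected meets, and under~\eqref{eq:M} so does the
  diamond. This gives $2\Rightarrow4$ and $1\Rightarrow3$.

  For $3\Rightarrow1$ and $4\Rightarrow1$, fix $v,w,D$. Let $\ell=\bigwedge D$, and
  let $w^+\ge w$ be the right-hand side of~\eqref{eq:M}. We must show
  $w^+\le w\lor(v\otimes\ell)$. By \cref{thm:cocont}, equation~\eqref{eq:compat} holds
  for $S_D$. So if $\lambda g(t_1)=\lambda g(t_2)$ for all $g\in S_D$, then the same
  is true for all $g\in\cl(S_D)$. Recall that each $g\in S_D$ has a witness $u\in D$
  with $u\otimes g(0)\le g(1)$, and that $f_D=(\top,\ell,\top)$.

  For the diamond, take $t_1=(w,v,\bot)$ and $t_2=(w^+,v,\bot)$. For $g\in S_D$ with
  witness $u$,
  \[
    w^+\otimes g(0)\le(w\lor(v\otimes u))\otimes g(0)\le\Diamond g(t_1),
  \]
  so $\Diamond g(t_1)=\Diamond g(t_2)$. Hence
  $w\lor(v\otimes\ell)=\Diamond f_D(t_1)=\Diamond f_D(t_2)\ge w^+$.

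  For the box, take $t_1=(v,w,\bot)$ and $t_2=(v,w^+,\bot)$. For $g\in S_D$ with
  witness $u$ and $a=\Box g(t_1)$,
  \[
    a\otimes w^+\le(a\otimes w)\lor(a\otimes v\otimes u)\le g(1),
  \]
  so $\Box g(t_1)=\Box g(t_2)$. The predicate
  $f'=(\ell,\top,\top)=\bigwedge_{u\in D}(u,\top,\top)$ lies in $\cl(S_D)$, and hence
  so does $f=(v\otimes f_D)\lor(w\otimes f')$. Since $f\ge t_1$, we get
  $\Box f(t_2)=\Box f(t_1)=\top$. Therefore $w^+\le f(1)=w\lor(v\otimes\ell)$.
\end{proof}

\noindent The diamond preserves joins, so by \cref{thm:cocont} it needs no
disjunction. Hence, for $\Diamond$ over an integral quantale, the finitary fragment of
the logic of~\cite{adj} is expressive exactly when~\eqref{eq:M} holds, and the same is
true of its undirected version.

\subsection{Concrete Quantales}

For integral quantales, the chain condition of \cref{thm:dcc} clearly
implies~\eqref{eq:C}. In turn~\eqref{eq:C} implies~\eqref{eq:M}, by \cref{cor:C} and
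\cref{thm:diamond}, because $\Diamond$ is non-expansive. The table shows for which
modalities an expressive finitary logic is guaranteed. In particular, both
implications are strict.

\medskip
\noindent
\begin{tabular}{|l|c|c|c|}
  \hline
  \textbf{Quantale} & \textbf{arbitrary} & \textbf{non-expansive} & $\Diamond$, $\Box$\\
  \hline
  finite integral quantales & yes & yes & yes\\
  $[0,1]$; infinite complete Boolean algebras & no & yes & yes\\
  $([0,\infty],\ge,+)$; $([0,1],\ge,\max)$ & no & no & yes\\
  open subsets of $\mathbb R$, with $\otimes=\cap$ & no & no & no\\
  \hline
\end{tabular}
\medskip

In a Boolean algebra, \eqref{eq:C} reads
$\bigvee_{u\in D}(\neg u\lor\bigwedge D)=\top$, which is De Morgan's law. In the third
row, \eqref{eq:M} holds by continuity of the operations. Condition~\eqref{eq:C} fails
there for $D=\V\setminus\{\bot\}$, because $\bigwedge D=\bot$ and $[u,\bot]=\bot$ for
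all $u\in D$. In the last row, take $v=\mathbb R$, $w=(0,\infty)$ and
$D=\{(-\infty,1/n)\mid n\ge1\}$. The right-hand side of~\eqref{eq:M} is $\mathbb R$,
and the left-hand side is $\mathbb R\setminus\{0\}$. Over this quantale, infinitary
operators are unavoidable even for the diamond on finite systems.

Finally, every left-continuous t-norm makes $([0,1],\le)$ an integral quantale.

\begin{corollaryrep}
  A left-continuous t-norm admits an expressive finitary logic for $\Diamond$ iff it
  is continuous. It admits a complete set of operators iff it is isomorphic to the
  Łukasiewicz t-norm.
\end{corollaryrep}

\begin{proof}
  Here~\eqref{eq:M} says that $\otimes$ is right-continuous, which gives the first
  claim. The Łukasiewicz t-norm is isomorphic to our quantale $[0,1]$ and so
  satisfies~\eqref{eq:C}.

  Conversely, assume~\eqref{eq:C}. Then $\otimes$ is continuous, and $D=(0,1]$ gives
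  $\sup_{u>0}[u,0]=1$. So for each $e\in(0,1)$ there is $0<u\le e$ with
  $u\otimes e=0$. An idempotent $e$ of a continuous t-norm satisfies $u\otimes e=u$
  for all $u\le e$. Thus $\otimes$ has zero divisors and no idempotents in $(0,1)$.
  Every continuous t-norm with these two properties is isomorphic to the Łukasiewicz
  t-norm~\cite{kmp}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\noindent\emph{Related work.} Apart from~\cite{adj}, the closest work is that of
Forster et al.~\cite{density}. They prove a quantalic Hennessy--Milner theorem for
undirected distances from Stone--Weierstraß properties, which they establish for
essentially our standard operators and several classes of quantales. The idea of
deriving expressiveness from density, for the L-closure and for closures suited to
ultrametrics, is taken from there, and the sufficiency halves of
\cref{thm:complete,thm:diamond} follow that pattern. Earlier theorems cover the unit
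interval~\cite{km,ws22} and value quantales~\cite{ws21}. Komorida et
al.~\cite{komorida} axiomatize such arguments by approximating families, and
convergence of the fixpoint iteration in $\omega$ steps appears as a hypothesis
in~\cite{km,komorida}. To our knowledge, the converse statements, the exact classes of
quantales and the arity bounds proved here are new. On the other hand,
\cite{density,kantorovich} also treat functors that live natively on metric spaces,
which we do not.

Guthmann et al.~\cite{hetero} have recently proved a quantalic Hennessy--Milner
theorem for heterogeneous conformances, by an argument that avoids density. We do not
consider the heterogeneous setting. Their approach does not conflict with
\cref{thm:complete}, which requires density only of operators that are to work for
\emph{all} non-expansive modalities.

In fuzzy modal logic, Nguyen~\cite{nguyen} obtains Hennessy--Milner theorems over
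residuated lattices under a continuity assumption on $\otimes$. Marti and
Metcalfe~\cite{mm} give necessary and sufficient conditions for chain-based logics,
but with respect to two-valued bisimilarity rather than a distance. Dense systems of
continuous connectives are studied in continuous logic~\cite{bu}, where connectives
are allowed to expand distances.

\smallskip

\noindent\emph{Future work.} \cref{thm:post} bounds the arity of obstructions but does
not classify them. By \cref{prop:sharp}, a classification over $[0,1]$ must involve
infinite families. Our counterexamples may use infinitely many atoms, as the theorem
of~\cite{adj} permits, and we have not determined the exact conditions when there are
only finitely many atoms and modalities. We also leave open the corresponding
questions in Eilenberg--Moore categories, where non-expansive predicates need not
extend as in \cref{lem:ext}.

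\end{document}
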